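\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\se}{\sigma_{\mathit{eff}}}
\newcommand{\scdf}{\sigma_{\mathit{eff,CDF}}}
\newcommand{\sbar}{\bar\sigma_{\mathit{eff,CDF}}}
\newcommand{\sj}{\sigma_{\mathrm{jets}}}
\newcommand{\db}{\mathrm{d}^2b}
\newcommand{\mb}{~\mathrm{mb}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\boldmath Extracting $\se$ from the CDF $\gamma+3$\,jets measurement\\
to all orders in multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CDF obtained the effective cross section for double parton scattering, $\se$,
by comparing one-vertex and two-vertex events containing a photon and exactly
three jets. Treleani, and later B\"ahr, Myska, Seymour and Si\'odmok, converted
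the result to the standard inclusive definition. Both worked to first order in
the rate of extra scatters and included those scatters only in the one-vertex
sample. We show that their effect on the two-vertex sample is of the same
order. Within the same eikonal model we derive the relation between CDF's
observable and $\se$ to all orders, and bound the correction without choosing
an overlap function. At the central values of the inputs it is fixed to
$\pm1.4\%$ for every log-concave overlap. Using the same inputs as B\"ahr et
al., we find $\se=(11.0\pm1.3^{+1.3}_{-1.4})$~mb in place of $12.0$~mb.
\end{abstract}

\section{Introduction}

The rate at which two hard processes $a$ and $b$ occur in one hadron collision
is conventionally written as
\begin{equation}
  \sigma_{ab}=\frac{\sigma_a\,\sigma_b}{\se},
\end{equation}
where all three cross sections are inclusive and $a$ and $b$ are
distinguishable. In eikonal models of multiple parton interactions~\cite{SvZ},
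$\se$ measures the transverse area over which the partons are spread. It is
therefore used to constrain event generators~\cite{SStune}.

CDF's determination from $\gamma+3$\,jets events~\cite{CDF} still appears in
current compilations~\cite{CMS}. It needs no calculated cross section, because
the double-scattering rate is normalized to events in which the same final
state is shared between two $p\bar p$ collisions in one beam crossing. The
published value is
\begin{equation}
  \scdf=(14.5\pm1.7^{+1.7}_{-2.3})\mb .
\end{equation}
Treleani~\cite{Treleani} observed that this refers to events with exactly two
scatters, and showed how CDF's estimate of the triple-scattering fraction can
be used to recover the inclusive quantity. He found $\se\approx11$~mb at parton
level, which is re-evaluated as $10.3$~mb in~\cite{BMSS}. B\"ahr, Myska,
Seymour and Si\'odmok (BMSS)~\cite{BMSS} carried the argument over to jets and
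obtained
\begin{equation}
  \label{eq:bmss}
  \se=(12.0\pm1.4^{+1.3}_{-1.5})\mb .
\end{equation}
This value entered the tuning of \textsf{Herwig++}~\cite{SStune}, and we know
of no later revision.

Both corrections are truncated at first order. Both also take the two-vertex
rate to be proportional to the product of the \emph{inclusive} cross sections.
But a selection of exactly three jets rejects an extra jet from either
collision, and either collision can supply its share of the jets through two
scatters. These effects are of the same order as the one that was corrected.

In this paper we include them and remove the truncation. The main results are
the exact relation~(\ref{eq:exact}), the bounds~(\ref{eq:limit})
and~(\ref{eq:window}), and the value~(\ref{eq:final}). Exclusive
multiple-scattering cross sections in a single collision have been studied
before, as a series in the number of scatters~\cite{CT} and for chosen overlap
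functions~\cite{Staszewski}. Profile-independent bounds relating $\se$ to the
separation of partons were recently given in~\cite{FMY}. Our bounds concern a
different quantity, the ratio of the two-vertex and one-vertex rates.

Section~\ref{sec:cdf} sets out what CDF counted. The correction is derived for
partons in Sect.~\ref{sec:parton} and for jets in Sect.~\ref{sec:jet}, and is
bounded in Sect.~\ref{sec:bounds}. Section~\ref{sec:result} gives the value of
$\se$. The appendix proves two inequalities for log-concave overlaps. No new
simulation is used.

\section{CDF's two event samples}
\label{sec:cdf}

We take the description of the measurement and its numbers from the summary
in~\cite{BMSS}. An event must contain a photon with $E_T>16$~GeV and exactly
three jets with $E_T>5$~GeV, the softer two being below $7$~GeV. Let
$N_{DP+TP}$ be the number of selected one-vertex events made by two or three
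scatters, and $N_{DI}$ the number of double interactions, in which the final
state is shared between two collisions. Like BMSS, we leave the
triple-scattering events in the sample and use
\begin{equation}
  \label{eq:master}
  \sbar=\frac{N_{DI}}{N_{DP+TP}}\,\frac{A_{DP}}{A_{DI}}\,R_c\,\sigma_{NSD}
  =(12.0\pm1.4^{+1.3}_{-1.5})\mb .
\end{equation}
Here $N_{DI}=1060$ and $N_{DP+TP}=8865$. The ratio of kinematic acceptances is
$A_{DP}/A_{DI}=0.958$, the factor $R_c=2.06$ accounts for the relative
frequency of the two kinds of crossing, and $\sigma_{NSD}=50.9$~mb is the
non-single-diffractive cross section. The central value before rounding is
$12.01$~mb.

CDF estimated the fraction of $N_{DP+TP}$ due to three scatters to be
\begin{equation}
  \label{eq:T}
  T=0.17^{+0.04}_{-0.08},\qquad\mbox{and we write}\quad t=\frac{T}{1-T}.
\end{equation}
Their published number is $\scdf=(1+t)\,\sbar$.

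Our result relies on the following reading of these quantities.
\begin{enumerate}
\item The requirement of exactly three jets applies to the whole event, in both
samples.
\item $N_{DI}$ is defined by the vertices from which the photon and jets come,
with no subtraction according to the number of scatters at a vertex.
\item The acceptance ratio describes the kinematic cuts, and does not correct
for the probability of further scatters.
\end{enumerate}

Write $\Sigma_{\gamma k}$ for the cross section for an entire \emph{collision}
to give a photon and exactly $k$ jets passing the cuts, and $\Sigma_k$ for the
same without a photon. Let $\sigma_{\gamma3;n}$ be the part of
$\Sigma_{\gamma3}$ due to $n$ scatters. Different collisions are independent.
If there are $N_c(1)$ crossings with one collision and $N_c(2)$ with two,
vertex efficiencies included, then
\begin{align}
  N_{DP+TP}&=N_c(1)\,A_{DP}\,
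    \frac{\sigma_{\gamma3;2}+\sigma_{\gamma3;3}}{\sigma_{NSD}},\\
  N_{DI}&=2N_c(2)\,A_{DI}\,
    \frac{\Sigma_{\gamma1}\Sigma_2+\Sigma_{\gamma2}\Sigma_1}{\sigma_{NSD}^2}.
\end{align}
As in~\cite{CDF,BMSS}, photons produced with no jet are neglected. With
$R_c=N_c(1)/2N_c(2)$, the measured quantity is
\begin{equation}
  \label{eq:measured}
  \sbar=\frac{\Sigma_{\gamma1}\Sigma_2+\Sigma_{\gamma2}\Sigma_1}
             {\sigma_{\gamma3;2}+\sigma_{\gamma3;3}} .
\end{equation}
The earlier corrections put single-scatter cross sections in place of the
$\Sigma$'s.

\section{Parton level correction}
\label{sec:parton}

We use the model of~\cite{BMSS}. At impact parameter $\vec b$, the numbers of
scatters of different types $i$ are independent Poisson variables with means
$\sigma_iA(\vec b)$. The overlap function $A\ge0$ is common to all types, and
\begin{equation}
  \int\db\,A=1,\qquad \int\db\,A^2=\frac1\se .
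\end{equation}
Except where log-concavity is invoked, $\int\db$ may include an average over
fluctuating configurations of the hadrons.

Let $a$ be a rare process, and suppose that an event is kept only if it
contains one scatter of type $a$ and exactly one of type $b$. Define
\begin{equation}
  \label{eq:M}
  M_n=\int\db\,A^n\,e^{-\sigma_bA}.
\end{equation}
The one-vertex rate is proportional to $\sigma_a\sigma_bM_2$. In a double
interaction, one collision contains $a$ and no $b$, with cross section
$\sigma_aM_1$. The other contains exactly one $b$, with cross section
$\sigma_bM_1$. The ratio of rates therefore gives
\begin{equation}
  \scdf=\frac{M_1^2}{M_2},
\end{equation}
whereas the earlier treatment gives $1/M_2$. To first order,
$M_1\approx1-\sigma_b/\se$ and $\se M_2\approx1-\R\sigma_b/\se$, where
$\R=\se^2\int\db\,A^3$. Hence
\begin{equation}
  \scdf\approx\se+(\R-2)\,\sigma_b ,
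\end{equation}
instead of $\se+\R\sigma_b$. The profiles listed in~\cite{BMSS} have $\R$
between $1.26$ and $1.78$. For all of them, the veto on the two-vertex sample
reverses the sign of the parton level correction.

\section{Jet level correction}
\label{sec:jet}

Let $\sigma_{\gamma k}$ be the cross section for one \emph{scatter} to give a
photon and exactly $k$ jets passing the cuts, and $\sigma_k$ the same without a
photon. Let $\sj$ be the cross section for a scatter to give at least one jet
above $5$~GeV. We keep the conventions of BMSS: each jet belongs to one
scatter, and the leading jet belongs to the photon scatter. From now on $M_n$
is given by~(\ref{eq:M}) with $\sj$ in place of $\sigma_b$.

Listing the ways in which one collision can make each final state gives
\begin{align}
  \Sigma_{\gamma1}&=\sigma_{\gamma1}M_1, &
  \Sigma_{\gamma2}&=\sigma_{\gamma2}M_1+\sigma_{\gamma1}\sigma_1M_2,\\
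  \Sigma_1&=\sigma_1M_1, &
  \Sigma_2&=\sigma_2M_1+\tfrac12\sigma_1^2M_2,\\
  \sigma_{\gamma3;2}&=P\,M_2, &
  \sigma_{\gamma3;3}&=Q\,M_3,
\end{align}
where $P=\sigma_{\gamma1}\sigma_2+\sigma_{\gamma2}\sigma_1$ and
$Q=\frac12\sigma_{\gamma1}\sigma_1^2$. The list is complete, since any further
jet-producing scatter would change the jet count. Equation~(\ref{eq:measured})
becomes
\begin{equation}
  \label{eq:PQ}
  \sbar=\frac{P\,M_1^2+3\,Q\,M_1M_2}{P\,M_2+Q\,M_3}.
\end{equation}
The factor $3$ counts the assignments of two one-jet scatters to the two
vertices, omitting the one that puts both with the photon. In~\cite{BMSS} the
numerator is simply $P$.

The single-scatter cross sections enter through $Q/P=\sj/2f$, where
\begin{equation}
  \label{eq:f}
  f=\left(\frac{\sigma_2}{\sigma_1}+\frac{\sigma_{\gamma2}}{\sigma_{\gamma1}}\right)
    \frac{\sj}{\sigma_1}=0.49\pm0.10 .
\end{equation}
This is the factor that BMSS introduced and evaluated with three event
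generators, so no further Monte Carlo input is needed.

Let $x(\vec b)=\sj A(\vec b)$ be the mean number of jet-producing scatters, and
put
\begin{equation}
  m_n=\int\db\,x^ne^{-x}=\sj^nM_n,\qquad
  u=\frac{m_2}{m_1},\qquad r=\frac{m_3}{m_2},\qquad \beta=\frac{3}{2f}.
\end{equation}
The Cauchy--Schwarz inequality gives $0<u\le r$. Since $t=QM_3/(PM_2)$, the
triple-scattering fraction fixes $r$ exactly:
\begin{equation}
  r=2ft .
\end{equation}
Dividing~(\ref{eq:PQ}) by $\se$, we obtain the correction factor
\begin{equation}
  \label{eq:exact}
  K\equiv\frac{\sbar}{\se}=S\;\frac{1+\beta u}{1+t},
  \qquad S=\frac{m_1^2}{m_2\,\se}.
\end{equation}
This holds to all orders in $\sj$.

At first order $u\approx r/\R$ and $S\approx1+r-2u$, so that
\begin{equation}
  \label{eq:first}
  (1+t)\,K\approx1+2ft+\frac{(3-4f)\,t}{\R}.
\end{equation}
The first two terms are the result of BMSS and give $K=0.997$. The last term is
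new. For a Gaussian overlap, $\R=4/3$, it equals $0.16$, compared with
$2ft=0.20$, and raises $K$ to $1.13$. The exact Gaussian value, found below, is
$1.09$, so the higher orders matter too.

\section{Bounds on the correction factor $K$}
\label{sec:bounds}

The exact $K$ depends on the shape of $A$. To control this dependence, let
$\av{\cdot}$ denote the average with the normalized weight
$x\,e^{-x}\,\db/m_1$. Then
\begin{equation}
  \av{x}=u,\qquad \av{x^2}=ur,\qquad
  a\equiv\av{e^x}=\frac{\sj}{m_1},\qquad
  y\equiv\frac{\av{xe^x}}{\av{e^x}}=\frac{\sj}{\se},
\end{equation}
and
\begin{equation}
  \label{eq:S}
  S=\frac{y}{a\,u}.
\end{equation}
We also use $\phi(z)=(e^z-1)/z=\int_0^1e^{sz}\,\mathrm{d}s$, which is positive
and increasing.

\subsection{Lower bound}

We show that, for any overlap function with $y\le3-r$,
\begin{equation}
  \label{eq:L}
  K\ge L(u)\equiv\frac{e^r}{[1+u\,\phi(r)]^2}\;\frac{1+\beta u}{1+t}.
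\end{equation}
The first step is the classical interpolation argument for moment
problems~\cite{KS}. Let $g'''\ge0$ on $[0,\infty)$, and let $q$ be the
quadratic with $q(0)=g(0)$, $q(r)=g(r)$ and $q'(r)=g'(r)$. For each $x\ge0$
there is a $\zeta\ge0$ such that
\begin{equation}
  g(x)-q(x)=\tfrac16\,g'''(\zeta)\,x\,(x-r)^2\ge0 .
\end{equation}
The distribution with weight $u/r$ at $r$ and the remainder at $0$ has the same
first two moments as $x$. Therefore
\begin{equation}
  \av{g}\ge\av{q}=\Bigl(1-\frac ur\Bigr)g(0)+\frac ur\,g(r).
\end{equation}
Apply this to $e^x$, and to $(x-3)e^x$, whose third derivative is $xe^x$. With
$a_0=1+u\phi(r)$ and $y_0=ue^r/a_0\le r$, the results are
\begin{equation}
  a\ge a_0,\qquad a\,(3-y)\le a_0\,(3-y_0).
\end{equation}
Since $3-y>0$, they imply $y\ge y_0$. Since also $y+y_0\le3$,
\begin{equation}
  y(3-y)-y_0(3-y_0)=(y-y_0)(3-y-y_0)\ge0 .
\end{equation}
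It follows that
\begin{equation}
  \frac ya\ge\frac{y\,(3-y)}{a_0\,(3-y_0)}\ge\frac{y_0}{a_0}.
\end{equation}
By~(\ref{eq:S}), $S\ge e^r/a_0^2$, which proves~(\ref{eq:L}). The bound is
sharp: a flat core with $x\to r$, surrounded by a wide halo with $x\to0$,
approaches the two-point distribution used above.

The derivative of $L$ has the sign of $\beta-2\phi(r)-\beta\phi(r)u$, which
decreases with $u$. On any interval, $L$ is thus smallest at an endpoint.

At the central inputs $r=0.2007$, $L(0)=1.0145$ and $L(r)=1.0963$. With the
central value of $\sbar$, this gives
\begin{equation}
  \label{eq:limit}
  \se\le\frac{\sbar}{L(0)}=\scdf\,e^{-2ft}=11.84\mb
\end{equation}
for \emph{every} overlap function, provided only that $\sj\le33$~mb. Indeed, a
larger $\se$ would give $y<2.79<3-r$, and~(\ref{eq:L}) would then contradict
it. All the generator values of $\sj$ in~\cite{BMSS} satisfy this proviso.

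The BMSS formula, $\se=\scdf/(1+2ft)$, agrees to first order with the
right-hand side of~(\ref{eq:limit}). Once both samples are treated alike, it
therefore describes an upper limit, approached only when nearly all of the
overlap lies in a dilute halo.

\subsection{Upper bound}

An upper bound on $K$ requires an assumption about the shape. To see this, add
to $x(\vec b)$ a spike of height $N$ and area proportional to $N^{-3/2}$. As
$N\to\infty$, the changes in $\sj$ and in $m_1,m_2,m_3$ vanish, while
$\se=\sj^2/\int\db\,x^2$ tends to zero. A vetoed measurement cannot see such a
spike. A related two-scale obstruction appears in~\cite{FMY}.

Suppose therefore that $x\le X$ everywhere, and that $u\ge u_0$ for some
$u_0\ge0$. We show that
\begin{equation}
  \label{eq:U}
  K\le U(u)\equiv e^{-u}\,\bigl[1+C\,(r-u)\bigr]\;\frac{1+\beta u}{1+t},
  \qquad C=\phi(X-u_0).
\end{equation}
Put $z=x-u$, so that $\av z=0$ and $\av{z^2}=u(r-u)$. Jensen's inequality gives
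$\av{e^z}\ge1$, that is, $a\ge e^u$. Moreover,
\begin{equation}
  \label{eq:y}
  0\le y-u=\frac{\av{z\,e^z}}{\av{e^z}}
  =\frac{\av{z^2\phi(z)}}{\av{e^z}}\le C\,u\,(r-u).
\end{equation}
Inserting both inequalities in~(\ref{eq:S}) proves~(\ref{eq:U}).

The function $\ln U$ is concave, with its stationary point at
\begin{equation}
  u_*=\frac{h+2-\sqrt{h^2+4}}{2}-\frac1\beta,\qquad
  h=r+\frac1C+\frac1\beta .
\end{equation}
Let $\hat u$ be the point of $[u_0,r]$ nearest to $u_*$. Because $y\le X$, the
lower bound also applies whenever $X\le3-r$. In that case
\begin{equation}
  \label{eq:both}
  K_-\le K\le K_+,\qquad
  K_-=\min\{L(u_0),L(r)\},\qquad K_+=U(\hat u).
\end{equation}

For example, take $X=1$ and $u_0=0$. This allows any profile, with any
fluctuations, in which the mean number of jet-producing scatters nowhere
exceeds one. At the central inputs,
\begin{equation}
  \label{eq:wide}
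  1.014\le K\le1.152,\qquad 10.4\mb\le\se\le11.9\mb .
\end{equation}

\subsection{Log-concave overlap functions}

An overlap is log-concave if $\ln A$ is a concave function of $\vec b$.
Marginals and convolutions of log-concave functions are
log-concave~\cite{Prekopa}. The class therefore contains the overlaps obtained
from Gaussian, exponential, black-disk, hard-sphere and Fermi matter
distributions and from the dipole form factor. It also contains
$A\propto\exp[-(b/b_0)^p]$ for $p\ge1$. Double Gaussians and fluctuating
profiles need not belong to it; for them one can use~(\ref{eq:both}) directly.

For this class, the measured $r$ supplies both $X$ and $u_0$. Define
\begin{equation}
  \label{eq:G}
  G_n(Y)=\sum_{k\ge0}\frac{(-Y)^k}{k!\,(n+k)^2},
\end{equation}
and determine $X_e$ and $u_e$ from
\begin{equation}
  \label{eq:Xe}
  X_e\,\frac{G_3(X_e)}{G_2(X_e)}=r,\qquad
  u_e=X_e\,\frac{G_2(X_e)}{G_1(X_e)}.
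\end{equation}
Appendix~\ref{app} proves that, for $r\le0.39$, every log-concave overlap
satisfies
\begin{equation}
  \label{eq:lc}
  \sup x\le X_e<1,\qquad u\ge u_e .
\end{equation}
We may thus use~(\ref{eq:both}) with $X=X_e$ and $u_0=u_e$. At the central
inputs $X_e=0.478$, $u_e=0.1090$, $C=1.210$ and $\hat u=0.1427$, so that
\begin{equation}
  \label{eq:window}
  1.077\le K\le1.107 .
\end{equation}
Table~\ref{tab} shows how the bounds change with the inputs.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c||c|c||c|}
\hline
$T$ & $f$ & $r$ & $X_e$ & $u_e$ & $K_-$ & $K_+$ & $\se$ [mb]\\
\hline\hline
0.17 & 0.49 & 0.2007 & 0.478 & 0.1090 & 1.077 & 1.107 & 10.85--11.15\\
\hline
0.09 & 0.49 & 0.0969 & 0.224 & 0.0536 & 1.046 & 1.071 & 11.21--11.48\\
0.21 & 0.49 & 0.2605 & 0.633 & 0.1400 & 1.088 & 1.134 & 10.59--11.04\\
0.17 & 0.39 & 0.1598 & 0.376 & 0.0874 & 1.085 & 1.143 & 10.51--11.07\\
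0.17 & 0.59 & 0.2417 & 0.583 & 0.1303 & 1.052 & 1.107 & 10.85--11.42\\
\hline
0.28 & 0.49 & 0.3811 & 0.964 & 0.2004 & 1.065 & 1.209 & \phantom{1}9.93--11.28\\
\hline
\end{tabular}
\caption{Bounds valid for all log-concave overlaps, with $\sbar=12.01$~mb and
$K_\pm$ rounded outwards. Rows two to five vary one input by its uncertainty.
The last row takes a triple-scattering fraction well above CDF's range.}
\label{tab}
\end{table}

Three solvable cases check the result. A flat overlap has $u=r$ and $S=e^{-r}$,
giving $K=1.096$. A Gaussian with peak value $X$ has
$m_n=\frac12\se\int_0^Xz^{n-1}e^{-z}\,\mathrm{d}z$, giving $X=0.309$ and
$K=1.091$. An exponential has $u=u_e$ and $S=G_1(X_e)^2/4G_2(X_e)$, giving
$K=1.083$. All three lie within~(\ref{eq:window}), and they show that neither
end could be improved by more than about $1\%$.

\section{Result}
\label{sec:result}

We adopt the log-concave class and take the centre of~(\ref{eq:window}),
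$K=1.092$, which gives $\se=11.0$~mb. The shape of the overlap contributes at
most $\pm0.15$~mb. The centres of the intervals in Table~\ref{tab} move by
$^{+0.35}_{-0.18}$~mb when $T$ is varied and by $^{+0.13}_{-0.21}$~mb when $f$
is varied. In quadrature, the uncertainty of the correction is
$^{+0.4}_{-0.3}$~mb. The errors of~(\ref{eq:master}) become $\pm1.3$~mb
(statistical) and $^{+1.2}_{-1.4}$~mb (systematic). Adding the uncertainty of
the correction to the latter in quadrature, we obtain
\begin{equation}
  \label{eq:final}
  \se=(11.0\pm1.3^{+1.3}_{-1.4})\mb .
\end{equation}

Like the earlier extractions, this one takes the amount of extra scattering
from CDF's estimate of $T$, and uses the generators only for ratios.
Equation~(\ref{eq:y}) with $Cu<1$ gives $u\le y\le r$, so this estimate
corresponds to $\sj\approx1.2$--$2.2$~mb. The default generators
of~\cite{BMSS} give $13$--$18$~mb at particle level. BMSS noted this tension,
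and we do not resolve it. CDF's threshold applies to uncorrected calorimeter
energy, so the two cross sections need not agree. The choice matters:
discarding~(\ref{eq:T}) and imposing $\sj=13$~mb on a Gaussian overlap would
give $X=2.0$, $u=0.69$, $T=0.53$ and $\se=13.0$~mb.

Another CDF number offers a plausibility check, which is not part of the
derivation. A fraction $F\approx0.53$ of their one-vertex sample was attributed
to multiple scattering~\cite{CDF}. In the model,
$F/(1-F)=(1+t)PM_2/(\sigma_{\gamma3}M_1)$, so that
\begin{equation}
  \frac{\sigma_{\gamma3}}{\sigma_{\gamma2}}
  =\frac{1-F}{F}\;\frac{P}{\sigma_{\gamma2}\sigma_1}\;\frac{\sigma_1}{\sj}\;u\,(1+t)
  \approx0.84\,u\,(1+t).
\end{equation}
Here we used $\sigma_{\gamma2}\sigma_1/P\approx0.75$ and
$\sj/\sigma_1\approx1.4$ from~\cite{BMSS}. CDF's value of $T$ then gives
$\sigma_{\gamma3}/\sigma_{\gamma2}=0.11$--$0.20$, a natural continuation of the
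generator result $\sigma_{\gamma2}/\sigma_{\gamma1}=0.25$--$0.30$. The Gaussian
with $\sj=13$~mb would require
$\sigma_{\gamma3}/\sigma_{\gamma2}\approx1.2$. This favours the use of
CDF's~$T$.

\section{Conclusions}

CDF measured a ratio of two jet-vetoed rates, and extra scatters affect both of
them. We have expressed this ratio in terms of $\se$ to all orders in the
eikonal model. The earlier jet level formula turns out to be the first-order
form of an upper limit on $\se$. For log-concave overlaps the correction is
fixed to $\pm1.4\%$ at the central inputs, and
\begin{equation}
  \se=(11.0\pm1.3^{+1.3}_{-1.4})\mb .
\end{equation}

The shift of $1.0$~mb from~(\ref{eq:bmss}) is smaller than the experimental
error, which still dominates, but more than twice the uncertainty of the
correction. Its closeness to Treleani's number is accidental, since the parton
level correction has the opposite sign once both samples are vetoed. Repeating
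the weighted average of~\cite{SStune} with the D0 value
$(16.4\pm0.3\pm2.3)$~mb~\cite{D0}, and with symmetrized errors, changes that
tuning input from $(13.9\pm1.5)$~mb to $(13.1\pm1.4)$~mb.

The bounds are exact within the model. The numerical result also depends on the
reading of CDF's samples given in Sect.~\ref{sec:cdf}, and on the published
values of $T$ and $f$. As in~\cite{BMSS}, a dependence of the overlap on the
process or on the momentum fractions is not included.

\appendix
\section{Inequalities for log-concave overlaps}
\label{app}

We prove~(\ref{eq:lc}) by comparison with an exponential profile. The method of
counting sign changes is standard for moments of log-concave
functions~\cite{KPB,KS}. Here it has to accommodate the veto factor $e^{-x}$.

An integrable log-concave function with positive integral is bounded. Put
$X=\sup x$, and let $V(z)$ be the area of $\{\vec b:x(\vec b)>z\}$. By
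log-concavity, the set at level $z_1^\theta z_2^{1-\theta}$ contains the
Minkowski combination, with weights $\theta$ and $1-\theta$, of the sets at
levels $z_1,z_2<X$. The Brunn--Minkowski inequality states that the square root
of the area is concave under such combinations~\cite{Gardner}. Hence
\begin{equation}
  W(s)=\sqrt{V(Xe^{-s})}
\end{equation}
is non-negative, non-decreasing and concave for $s>0$. Writing $x^ne^{-x}$ as
the integral of its derivative, we also have
\begin{equation}
  \label{eq:layer}
  m_n=\int_0^\infty V(z)\,g_n(z)\,e^{-z}\,\mathrm{d}z,\qquad
  g_n(z)=(n-z)\,z^{n-1}.
\end{equation}

For the exponential profile $x=Ye^{-\lambda b}$, the function $\sqrt V$ is
linear in $\ln z$ for $z<Y$, and
\begin{equation}
  m_n=\frac{2\pi}{\lambda^2}\int_0^Y\ln(Y/z)\,z^{n-1}e^{-z}\,\mathrm{d}z
     =\frac{2\pi}{\lambda^2}\,Y^nG_n(Y).
\end{equation}
Let $r_e(Y)=YG_3(Y)/G_2(Y)$ be its value of $r$.

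\subsection{The peak value}

We use twice the fact that multiplying a weight by a non-decreasing function of
$z$ cannot lower the mean of $z$, while a non-increasing function cannot raise
it.

First, $r_e(Y)$ is the mean of $z$ with weight $\max\{\ln(Y/z),0\}\,ze^{-z}$.
For $Y<Y'$, the ratio of the weight for $Y$ to that for $Y'$ is non-increasing
and non-constant on $(0,Y')$. So $r_e$ is strictly increasing. It is
continuous, tends to zero as $Y\to0$, and has $r_e(1)=0.393$. For $r\le0.39$,
Eq.~(\ref{eq:Xe}) therefore has a unique solution, and $X_e<1$.

Second, for a general log-concave overlap, $r$ is the mean of $z=Xe^{-s}$ with
weight $z^2e^{-z}\,\mathrm{d}(W^2)$. The measure $\mathrm{d}(W^2)$ consists of
a possible atom at $s=0$ and the continuous part
\begin{equation}
  2\,\frac{W(s)}{s}\,W'(s)\times s\,\mathrm{d}s .
\end{equation}
The exponential with the same peak corresponds to $s\,\mathrm{d}s$ alone. By
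concavity, $W/s$ and $W'$ are non-increasing in $s$, and both are non-negative.
Their product is thus non-decreasing in $z$. The atom sits at the largest value
of $z$, and can only raise the mean further. Hence $r\ge r_e(X)$, and so
$X\le X_e$.

\subsection{The ratio $u$}

Take the exponential with peak $X_e$, and choose $\lambda$ so that it has the
same $m_2$ as the given overlap. It then has the same $m_3$ as well. Denote its
area function by $V_e$ and its value of $m_1$ by $m_1^e$. Put $D=V-V_e$, which
vanishes for $z\ge X_e$.

On $(0,X)$ the function $\sqrt V-\sqrt{V_e}$ is concave in $\ln z$, and for
$z\ge X$ we have $D\le0$. The set where $D>0$ is therefore either empty or an
interval. If it is empty, the equality of the $m_2$ and the positivity of $g_2$
on $(0,1)$ force $D=0$ almost everywhere, and $u=u_e$. Otherwise, call its
endpoints $z_1$ and $z_2$, with $0\le z_1<z_2<1$.

On $[0,1)$ put $w=1-z$ and
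\begin{equation}
  \xi=\frac{g_2}{g_1}=\frac1w-w,\qquad
  \eta=\frac{g_3}{g_1}=\frac2w-3+w^2,\qquad
  \frac{\mathrm{d}\eta}{\mathrm{d}\xi}=\frac{2(1-w^3)}{1+w^2}.
\end{equation}
Both $\xi$ and $\mathrm{d}\eta/\mathrm{d}\xi$ increase strictly with $z$. So
$\eta$ is a strictly convex function of $\xi$, and its graph starts at the
origin. Let $\eta=\alpha_2\xi-\alpha_1$ be the chord through the points
belonging to $z_1$ and $z_2$. Convexity at $\xi=0$ gives $\alpha_1\ge0$. The
function
\begin{equation}
  H=g_3-\alpha_2\,g_2+\alpha_1\,g_1=g_1\,(\eta-\alpha_2\xi+\alpha_1)
\end{equation}
is negative on $(z_1,z_2)$ and non-negative on the rest of $(0,1)$. Thus
$DH\le0$, strictly so on $(z_1,z_2)$. Using~(\ref{eq:layer}) and the equality
of $m_2$ and $m_3$ for the two profiles,
\begin{equation}
  \alpha_1\,(m_1-m_1^e)=\int_0^1D(z)\,H(z)\,e^{-z}\,\mathrm{d}z<0 .
\end{equation}
Hence $m_1<m_1^e$, and $u=m_2/m_1>u_e$. This completes the proof
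of~(\ref{eq:lc}).

\end{document}
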